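# The basin boundaries of the higher harmonic Kuramoto system and the selection of its clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuramoto oscillators coupled through the $m$-th harmonic split into clusters whose populations depend on the initial phases. We determine this dependence for Gaussian frequencies and Gaussian scale mixtures, at every coupling above threshold. Phases that start uniformly on an arc converge to a cluster state unless the length of the arc is a multiple of $2\pi/m$. We obtain an exact selection rule for the clusters, and explicit laws for the order parameter near threshold, near the exceptional lengths, and at strong coupling. For the exceptional lengths we also find the limit law of the order parameter of $N$ strongly coupled oscillators. This law holds at all late times and for every frequency density of finite variance.

---

The Kuramoto model is the standard description of synchronization among oscillators with different frequencies [1,2]. For Lorentzian frequencies its order parameter is governed by the Ott–Antonsen reduction [3]. Its partially locked state is locally stable for smooth unimodal even densities [4,5], and convergence from large data is known for bounded frequencies at strong coupling [6].

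In electrochemical oscillators and in networks with fast learning, a higher harmonic dominates the coupling [7,8]. The oscillators then form several clusters, a state called cluster synchronization (CS). Multiplying the phases by $m$ turns the $m$-th harmonic model into the ordinary one [8–11]. This transformation identifies all the clusters with each other, so it does not say how they are populated.

Three works are closest to this question.

- Skardal, Ott and Restrepo [9] computed the populations for Lorentzian frequencies when the mean field is already stationary, and treated a varying mean field numerically.
- Gong and Pikovsky [12] described the moving basin boundaries of identical oscillators.
- Tian and Hu [10] considered phases initially uniform on an arc of length $A$, with simulations for Gaussian frequencies. They argued that the lines $2\pi n/m$ are essentially never crossed. They predicted that for $2\pi n/m<A<2\pi(n+1)/m$ the final order parameter $r(A)$ lies between the values $r_{n+1}$ and $r_n$ of equally filled adjacent clusters, where $r_n=\sin(\pi n/m)/(n\sin(\pi/m))$. At $A=2\pi n/m$ they observed sensitive dependence on the sample.

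Here we solve the problem posed in Ref. [10], without assuming that the mean field is stationary or that it converges. We show that the fixed lines must be replaced by frequency-dependent boundaries. The predicted bounds emerge at infinite coupling, but the lower bound fails for some arcs at every finite coupling when $m\ge3$.

The model is
$$\dot\theta_j=\omega_j+\frac KN\sum_{l=1}^N\sin m(\theta_l-\theta_j),\qquad Z_k=\frac1N\sum_{j=1}^N e^{ik\theta_j},\qquad m\ge2. \tag{1}$$
Put $\phi=m\theta$, keep $\phi$ as a real number, and measure time in units of $1/m$. Then
$$\dot\phi=\omega+K\,\mathrm{Im}(Z_me^{-i\phi}). \tag{2}$$
Except in group (e) below, we work in the limit $N\to\infty$. Thus $Z_k=\mathbb E\,e^{ik\phi/m}$, where the initial phase $\phi_0$ and the frequency $\omega$ are independent. The frequency density is
$$g(\omega)=\int\frac{e^{-\omega^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}\,\varpi(d\sigma), \tag{3}$$
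where $\varpi$ is a probability measure on $(0,\infty)$ with all negative moments finite. This includes the Gaussian, Lorentzian and Student densities. The function $\hat g(t)=\int g\,e^{i\omega t}d\omega$ is positive, decreases for $t>0$, and has finite moments of all orders. Also $g''(0)<0$.

Let $K_c=2/\pi g(0)$ and
$$R(c)=\int_{-c}^{c}g(\omega)\sqrt{1-\omega^2/c^2}\,d\omega . \tag{4}$$
The ratio $R(c)/c=\int_{-1}^1g(cx)\sqrt{1-x^2}\,dx$ has negative derivative and falls from $1/K_c$ to $0$. For $K>K_c$, the equation $KR(c)=c$ therefore has one positive root $h_*$, and $KR'(h_*)<1$.

Let $\nu$ be the density of $\phi_0$ modulo $2\pi$, with Fourier coefficients $\nu_l$. If $\nu$ is even, uniqueness of solutions makes $h(t)=KZ_m(t)$ real, and Eq. (2) becomes $\dot\phi=\omega-h\sin\phi$.

**Theorem 1 (selection rule).** *Let $K>K_c$, and let $\nu$ be even, non-increasing on $[0,\pi]$ and not constant.*

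*(i) We have $h(t)>0$ for all $t$, $h(t)\to h_*$, and $\int_0^\infty|h-h_*|\,dt<\infty$.*

*(ii) There is an odd continuous function $b$ on $(-h_*,h_*)$, increasing with slope at least $1/K$, with the following property. If $|\omega|<h_*$ and $\phi_0+b(\omega)\notin\pi+2\pi\mathbb Z$, then*
$$\theta(t)\to\frac{2\pi J+\arcsin(\omega/h_*)}{m},\qquad J=\Big\lfloor\frac{\phi_0+b(\omega)+\pi}{2\pi}\Big\rfloor . \tag{5}$$

*(iii) Every $Z_k(t)$ converges. If $m$ does not divide $k$, then*
$$Z_k(\infty)=\int_{-h_*}^{h_*}g(\omega)\,e^{i\frac km\arcsin(\omega/h_*)}P_k(b(\omega))\,d\omega,\qquad P_k(x)=\mathbb E\,e^{2\pi i\frac km\lfloor(\phi_0+x+\pi)/2\pi\rfloor}. \tag{6}$$

The proof uses the Möbius form of the phase flow [13] and its continuation to complex frequencies [3]. Call a real piecewise continuous function $u$ with $|u|\le K$ a *drive*. For $\mathrm{Re}\,y\ge0$ consider
$$\dot\zeta=-y\zeta+\tfrac12u(t)(1-\zeta^2). \tag{7}$$
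For $y=-i\omega$ and $u=h$, this is the equation of $e^{i\phi}$. Since
$$\tfrac{d}{dt}|\zeta|^2=-2\,\mathrm{Re}\,y\,|\zeta|^2+u\,(1-|\zeta|^2)\,\mathrm{Re}\,\zeta,$$
the flow preserves the open and the closed unit disk. Let $a(t)$ be the solution with $a(0)=0$, and define
$$\langle F\rangle=\int g(\omega)F(-i\omega)\,d\omega,\qquad R_t[u]=\langle a(t)\rangle .$$

Suppose $F$ is bounded and continuous on $\mathrm{Re}\,y\ge0$ and analytic inside. In each Gaussian of Eq. (3) we may move the contour to the line $\mathrm{Re}\,y=\sigma$, which gives
$$|\langle F\rangle|\le\sqrt e\int\sup_{\mathrm{Re}\,y=\sigma}|F|\;\varpi(d\sigma). \tag{8}$$
All limits inside $\langle\cdot\rangle$ are taken on these lines. A function of $y$ is *positive real* if it is analytic with nonnegative real part for $\mathrm{Re}\,y>0$, and real for $y>0$.

**Lemma 1.** *If such an $F$ equals $\Pi_1e^{-y\Pi_2}$ with $\Pi_1,\Pi_2$ positive real, then $\langle F\rangle\ge0$.*

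*Proof.* By the Herglotz representation, a positive real function has the form $\Pi(y)=cy+\int y(y^2+x^2)^{-1}\mu(dx)$ with $c\ge0$ and $\mu\ge0$. As functions of $y^2>0$, therefore, $\Pi_1/y$ is completely monotone and $y\Pi_2$ is a Bernstein function. Exponentials of negative Bernstein functions are completely monotone, and so are products of completely monotone functions [14]. Hence $F/y$ is completely monotone in $y^2$.

Poisson's formula gives
$$\frac{F(y)}y=\frac1\pi\int\frac{F(-i\omega)}{y^2+\omega^2}\,d\omega=\frac1\pi\int_0^\infty e^{-y^2s}\Big[\int e^{-s\omega^2}F(-i\omega)\,d\omega\Big]ds .$$
A completely monotone function is the Laplace transform of a unique measure, and that measure is positive. So the bracket is nonnegative for every $s>0$. Averaging over $\varpi$ proves the claim. ∎

**Lemma 2.** *Put $\kappa(t)=\int(4+K/\sigma)e^{-\sigma t}\varpi(d\sigma)$, which has finite moments of all orders. For any two drives,*
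$$R_t[u_1]-R_t[u_0]=\int_0^t k(t,s)\,(u_1-u_0)(s)\,ds,\qquad 0\le k(t,s)\le\kappa(t-s). \tag{9}$$
*If $\nu$ is even and non-increasing on $[0,\pi]$, then*
$$Z_m(t)=R_t[h]+D(t),\qquad 0\le D(t)\le\min\{\kappa(t),\,4\max_{l\ge1}|\nu_l|\}. \tag{10}$$

*Proof.* Let $\zeta$ solve Eq. (7) in the open disk. Differentiating $\log(1-\zeta^2)$ gives
$$e^{-\int_s^t(y+u\zeta)}=\frac{1-\zeta(t)^2}{1-\zeta(s)^2}\exp\Big(-y\int_s^t\frac{1+\zeta^2}{1-\zeta^2}\Big). \tag{11}$$
Differentiating $\log(1-|\zeta|^2)$ gives, for $\mathrm{Re}\,y=\sigma$,
$$\big|e^{-\int_s^t(y+u\zeta)}\big|\le e^{-\sigma(t-s)}\,\frac{1-|\zeta(t)|^2}{1-|\zeta(s)|^2}. \tag{12}$$

The variational derivative of $a(t)$ with respect to $u(s)$ is
$$\tfrac12(1-a(s)^2)\,e^{-\int_s^t(y+ua)}=\tfrac12(1-a(t)^2)\exp\Big(-y\int_s^t\frac{1+a^2}{1-a^2}\Big). \tag{13}$$
The left side is bounded in $y$. The right side has the form required by Lemma 1, because $|a|<1$. So its average is nonnegative.

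On $\mathrm{Re}\,y=\sigma$ we have $|a|^2\le K/(K+2\sigma)$. By Eq. (12), the expression (13) is then at most $(1+K/2\sigma)e^{-\sigma(t-s)}$ in modulus. Using Eq. (8) and integrating along the segment from $u_0$ to $u_1$ proves Eq. (9).

For Eq. (10), take $u=h$. The flow map from time $0$ to time $t$ is
$$\zeta\mapsto a(t)+\frac{B\zeta}{1+\xi(t)\zeta},\qquad B=\exp\Big(-\int_0^t\big(y+h(t-s)\xi(s)\big)ds\Big).$$
Here $\xi$ solves Eq. (7) with the reversed drive $h(t-\cdot)$ and $\xi(0)=0$. To check this, insert the Möbius form into the backward equation of the flow and compare the coefficients of $1,\zeta,\zeta^2$. Averaging over $\nu$ gives
$$D(t)=\Big\langle B\sum_{l\ge1}\nu_l\,(-\xi(t))^{l-1}\Big\rangle . \tag{14}$$
By Eq. (12), $|B|\le e^{-\sigma t}(1-|\xi(t)|^2)$. The averaged function is thus at most $2e^{-\sigma t}\max|\nu_l|$ in modulus, and Eq. (8) gives the upper bound.

By Eq. (11), the same function equals
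$$f(-\xi(t))\exp\Big(-y\int_0^t\frac{1+\xi^2}{1-\xi^2}\Big),\qquad f(z)=(1-z^2)\sum_{l\ge1}\nu_lz^{l-1}.$$
By Lemma 1 it remains to show that $\mathrm{Re}f\ge0$ in the unit disk. This is Rogosinski's property of typically real functions [15], and we verify it directly.

The density $\nu$ is a mixture of uniform densities on arcs $(-x,x)$ with $0<x\le\pi$. For one such arc,
$$f(z)=\frac{\sin x}{x}\int_0^1\frac{(1-z^2)\,ds}{1-2sz\cos x+s^2z^2}.$$
For $s<1$ the integrand is analytic on the closed disk. At $z=e^{i\varphi}$ its real part is $2(1-s^2)\sin^2\varphi$ divided by the squared modulus of the denominator. The maximum principle finishes the proof. ∎

We also need the response to weak drives. Duhamel's formula reads $a(t)=\frac12\int_0^te^{-y(t-s)}u\,(1-a^2)\,ds$. For $u\ge0$ we have $|a|\le\frac12\int u$, and also $|a|\le\sup u/2\sigma$ on $\mathrm{Re}\,y=\sigma$. Hence
$$\Big|R_t[u]-\frac12\int_0^t\hat g(t-s)u(s)\,ds\Big|\le\min\Big\{\frac18\Big(\int_0^tu\Big)^3,\;C(\sup u)^3\Big\}. \tag{15}$$
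Together with Lemma 2, this shows that if $0\le u\le h$ on $[0,t]$ and $\int_0^t u\le\eta$, then
$$h(t)\ge KR_t[u]\ge\frac K2\int_0^t\big(\hat g(t-s)-\eta^2\big)u(s)\,ds . \tag{16}$$

*Proof of Theorem 1(i).* We have $h(0)=K\nu_1>0$. Suppose $h$ had a first zero $t_0$. Take $u=h$ on a short interval ending at $t_0$ and $u=0$ before it. Then Eq. (16) gives $h(t_0)>0$, a contradiction. This step works for every $K>0$.

Lemma 2 now yields a persistence principle.

**(P)** If $KR_L[c]>c$ and $h\ge c$ on an interval of length $L$, then $h\ge c$ from then on.

Indeed, $h\ge c$ on $[t-L,t]$ implies $h(t)\ge KR_L[c]>c$, and $h$ is continuous.

Since $\frac K2\int_0^\infty\hat g=K/K_c>1$, we can choose $L$ and an arbitrarily small $\eta$ such that
$$\rho:=\frac K2\int_0^L(\hat g-\eta^2)\,dt>1,\qquad \hat g(2L)\ge2\eta^2 . \tag{17}$$
By Eq. (15), $KR_L[c]>c$ for $0<c\le\eta/L$. So (P) gives $\inf h>0$.

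For a constant drive $c>0$, the bound on Eq. (13) shows that $a(t)$ converges when $\mathrm{Re}\,y>0$. The limit is the fixed point $\zeta_c=(\sqrt{c^2+y^2}-y)/c$, and $\langle\zeta_c\rangle=R(c)$. Equation (9) then gives
$$0\le R(c)-R_t[c]\le c\int_t^\infty\kappa . \tag{18}$$
Let $c_-$ and $c_+$ be the lower and upper limits of $h$. Lemma 2 and Eq. (18) imply $c_-\ge KR(c_-)$ and $c_+\le KR(c_+)$. Since $c_->0$, it follows that $c_-=c_+=h_*$.

For integrability, apply Eq. (9) to the drives $h$ and $h_*$. With Eqs. (10) and (18),
$$h(t)-h_*=K\int_0^tk(t,s)\,(h(s)-h_*)\,ds+\text{an integrable function}.$$
All drives between $h$ and $h_*$ tend to $h_*$. Therefore, as $t\to\infty$,
$$k(t,t-s)\to k_*(s)=\big\langle\tfrac12(1-\zeta_{h_*}^2)\,e^{-(y+h_*\zeta_{h_*})s}\big\rangle .$$
Since $\partial_c\zeta_c=(1-\zeta_c^2)/(2(y+c\zeta_c))$, we have $\int_0^\infty k_*=R'(h_*)$.

Put $\bar k(s)=\sup_{t\ge t_0}k(t,t-s)$, with $k=0$ at negative times. Then $\bar k\le\kappa$, and dominated convergence gives $K\int\bar k<1$ for large $t_0$. Integrating over $[t_0,t_1]$ yields
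$$\int_{t_0}^{t_1}|h-h_*|\le K\Big(\int\bar k\Big)\int_0^{t_1}|h-h_*|+C .$$
Hence $h-h_*$ is integrable. ∎

*Proof of Theorem 1(ii).* The variable $\beta=\pi-\phi$ obeys $\dot\beta=-\omega+h\sin\beta$. Suppose $h\ge c>|\omega|$ on $[t_0,\infty)$, and choose $x<\pi/2$ with $c\sin x>|\omega|$. The field points outward at $\beta=\pm x$, and solutions inside $[-x,x]$ separate exponentially. So exactly one solution $\beta(t,\omega)$ stays in this interval for $t\ge t_0$. Letting $x$ decrease, we get
$$|\beta(t,\omega)|\le\arcsin(|\omega|/c)\qquad(t\ge t_0). \tag{19}$$
Extend this solution back to $t=0$ and set $b(\omega)=\beta(0,\omega)$, which is odd by symmetry.

Any other solution $\phi$ is confined between two consecutive curves $\pi-\beta(t,\omega)+2\pi\mathbb Z$. It leaves their neighborhoods and crosses the region $|\sin\phi|\ge\sin x$ at nonzero speed. It then enters $[2\pi J-x,2\pi J+x]$, where the flow contracts. Since $h\to h_*$, Eq. (5) follows.

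Subtracting the equations for two frequencies gives
$$\beta(t,\omega_2)-\beta(t,\omega_1)=(\omega_2-\omega_1)\int_t^\infty\exp\Big(-\int_t^sh\gamma\Big)ds . \tag{20}$$
Here $\gamma$ is the mean of the cosine between the two solutions. It satisfies $|\gamma|\le1$, and $\gamma\ge\cos x$ at late times. So $\beta(t,\cdot)$ is continuous, with slope at least $1/K$. ∎

*Proof of Theorem 1(iii).* By dominated convergence, the locked oscillators contribute the integral in Eq. (6). For $|\omega|>h_*$ put
$$\Omega=\mathrm{sgn}(\omega)\sqrt{\omega^2-h_*^2},\qquad\vartheta=\Omega\int_0^\phi\frac{dx}{\omega-h_*\sin x}.$$
For fixed $\omega$ we have $\dot\vartheta=\Omega+O(|h-h_*|)$. By part (i), $\vartheta-\Omega t$ converges.

Now $e^{ik\phi/m}$ is a continuous $2\pi m$-periodic function of $\vartheta$. Approximate it by its Fejér means. Since $\Omega$ has a density, the Riemann–Lebesgue lemma shows that only the constant Fourier mode survives in the expectation. The shift $\vartheta\to\vartheta+2\pi$ multiplies the function by $e^{2\pi ik/m}$, so this mode vanishes unless $m$ divides $k$. ∎

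We now apply the selection rule to phases that start uniformly on an arc of length $A\le2\pi$, and write $r(A)=|Z_1(\infty)|$. The results fall into five groups.

**(a) Every arc and every $K>K_c$.** Write $mA=2\pi n+\alpha$ with $0\le\alpha<2\pi$. After a rotation, $\phi_0$ is uniform on $(-\alpha/2,\,2\pi n+\alpha/2)$. Then
$$\nu=\frac{n+\mathbf 1_{|\phi|<\alpha/2}}{mA},\qquad\varepsilon:=\nu_1=\frac{2\sin(\alpha/2)}{mA},\qquad|\nu_l|\le\varepsilon .$$
If $\alpha=0$, then $h\equiv0$ and $Z_1(t)=Z_1(0)\hat g(t/m)\to0$. Theorem 1 applies to every other arc.

Put $q_l=l+1/m$ and $\mathrm{sinc}\,x=(\sin x)/x$. The function $e^{2\pi i\lfloor(x+\pi)/2\pi\rfloor/m}$ has the Fourier series $\sum_l\mathrm{sinc}(\pi q_l)e^{iq_lx}$. Hence
$$P_1(x)=e^{i\pi n/m}\sum_{l\in\mathbb Z}w_le^{iq_lx},\qquad w_l=(-1)^{nl}\,\mathrm{sinc}(\pi q_l)\,\mathrm{sinc}\frac{q_lmA}{2}. \tag{21}$$
We have $|w_l|\le1/(mAq_l^2)$, and $P_1$ has Lipschitz constant at most $2/mA$. Equation (6) becomes the exact formula
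$$r(A)=\Big|\sum_lw_l\int_{-h_*}^{h_*}g(\omega)\cos\Big(q_lb(\omega)+\frac1m\arcsin\frac\omega{h_*}\Big)d\omega\Big| . \tag{22}$$

The value $|P_1(0)|$ will appear in the limits below. It corresponds to one cluster if $n=0$. Otherwise it corresponds to $n+1$ clusters, with weights $(\pi+\alpha/2)/mA$ at the two ends and $2\pi/mA$ in between. Summing the geometric series gives
$$r_0(A):=|P_1(0)|=\frac{|2\pi\cot(\pi/m)\sin(\pi n/m)+\alpha\cos(\pi n/m)|}{mA}. \tag{23}$$
For $n\ge1$ this runs from $r_n\cos(\pi/m)$ to $r_{n+1}$ as $\alpha$ goes from $0$ to $2\pi$.

**(b) Near the threshold.** The ratio of the two order parameters has a limit that does not depend on $g$.

**Theorem 2.** *For fixed $A$ with $\alpha\ne0$,*
$$\lim_{K\downarrow K_c}\frac{r(A)}{Z_m(\infty)}=\frac4\pi\,\frac{\cos(\pi/2m)}{1-m^{-2}}\;r_0(A). \tag{24}$$

*Proof.* We first show that $h(t)\ge\ell(t):=\delta(1+t)^{-1/2}$ for some $\delta>0$, uniformly in $K\in[K_c,K_c+1]$.

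Let $v=K_c\hat g/2$, a probability density on $(0,\infty)$. Suppose $h\ge\ell$ on $[0,t]$. Apply Lemma 2 and Eq. (15) with $u=\ell\,\mathbf 1_{[t/2,t]}$, and use $\ell(t-s)\ge\ell(t)\big(1+\frac{s}{2(1+t)}\big)$. This gives
$$\frac{h(t)}{\ell(t)}\ge1-\int_{t/2}^\infty v+\frac{1}{1+t}\Big(\frac12\int_0^{t/2}s\,v(s)\,ds-C\delta^2\Big).$$
The right side exceeds $1$ for all small $\delta$ and all $t$ beyond a fixed $t_1$. On $[0,t_1]$ the bound holds for small $\delta$, because $h$ is positive and continuous in $(K,t)$. It therefore holds for all $t$.

Next fix $0<\gamma<1/2$ and put $c=(1-\gamma)h_*$. Since $g''(0)<0$, we have $KR(c)/c\ge1+C_\gamma h_*^2$ with $C_\gamma>0$ when $h_*$ is small. Take $L=1/h_*$. Then $\int_L^\infty\kappa=o(h_*^2)$, so Eq. (18) gives $KR_L[c]>c$ for $K$ near $K_c$. On $[0,L]$ we have $h\ge\ell(L)>c$. By (P), $h\ge c$ for all $t$.

For $|\omega|<c$, Eq. (19) now gives $|\beta|\le\pi/2$ at all times. Using $\sin\beta/\beta\ge2/\pi$ in Eq. (20) with $\omega_1=0$, we obtain
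$$|b(\omega)|\le|\omega|\int_0^\infty\exp\Big(-\frac2\pi\int_0^t\ell\Big)dt=C|\omega| .$$
Substitute $\omega=h_*x$ in Eq. (6), let $K\downarrow K_c$, and then let $\gamma\to0$. The result is
$$\frac{r(A)}{h_*}\to g(0)\,r_0(A)\int_{-1}^1\cos\frac{\arcsin x}{m}\,dx=\frac{2g(0)\cos(\pi/2m)}{1-m^{-2}}\,r_0(A).$$
Finally, $Z_m(\infty)/h_*=1/K\to\pi g(0)/2$. ∎

**(c) Near the lengths $2\pi n/m$, at fixed coupling.** Here the memory of the arc is lost.

**Theorem 3.** *Fix $K>K_c$ and $1\le n\le m$. As $A\to2\pi n/m$ through non-exceptional lengths, $r(A)\to0$, and the population of each of the $m$ clusters tends to $\frac1m\int_{-h_*}^{h_*}g$.*

This contradicts the lower bound of Ref. [10] whenever that bound is positive. The proof uses the time at which the mean field first becomes appreciable.

**Lemma 3.** *Let $(L,\eta)$ satisfy Eq. (17), and let $\alpha\neq0$. Put $X(t)=\int_0^th$ and define $T$ by $X(T)=\eta$. Then*
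$$|b(\omega)-\omega T-\beta(T,\omega)|\le\eta,\qquad KT\ge\frac{2}{1+\eta^2}\log\frac\eta{8\varepsilon}. \tag{25}$$
*Moreover $h\ge c_0:=\min\{\eta/L,\;K\eta^3(1-1/\rho)/2\}$ on $[T,\infty)$.*

*Proof.* The first inequality follows by integrating $\dot\beta=-\omega+h\sin\beta$. For $t\le T$, Eqs. (10) and (15) give $\dot X\le K(4\varepsilon+(1+\eta^2)X/2)$, which yields the second.

Set $h=0$ at negative times. For $t\le T$, Eq. (16) gives
$$h(t)\ge\frac K2\int_0^L(\hat g(s)-\eta^2)\,h(t-s)\,ds . \tag{26}$$
Integration gives $X(T)\ge\rho X(T-L)$, so $\int_{T-L}^Th\ge(1-1/\rho)\eta$. Now Eq. (16) with $u=h\mathbf 1_{[T-L,T]}$ gives $h\ge c_0$ on $[T,T+L]$. By (P), the bound persists. ∎

*Proof of Theorem 3.* We have $\varepsilon\to0$, so $T\to\infty$. If $h\ge c$ on $[t_1,\infty)$, then $h(t)\ge KR_{t-t_1}[c]$. The iterates of $c\mapsto KR(c)$ starting from $c_0$ tend to $h_*$. Hence, for each $h_1<h_*$, there is a time $L_1$ independent of $A$ such that $h\ge h_1$ on $[T+L_1,\infty)$.

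By Eq. (19) and $|\dot\beta|\le2K$, we get $|\beta(T,\omega)|\le\pi/2+2KL_1$ for $|\omega|<h_1$. The functions $\beta(T,\cdot)$ are thus increasing and locally uniformly bounded. By Helly's theorem, every sequence of lengths has a subsequence along which they converge pointwise to some $\beta_\infty$. Along a further subsequence, $P_1$ converges uniformly to a continuous $2\pi m$-periodic function $P_\infty$ of mean zero.

Equations (6) and (25) give
$$Z_1(\infty)=\int_{-h_*}^{h_*}g\,e^{\frac im\arcsin(\omega/h_*)}P_\infty\big(\omega T+\beta_\infty(\omega)\big)d\omega+O(\eta)+o(1).$$
The integral tends to zero by the Riemann–Lebesgue lemma, and $\eta$ is arbitrary. For the population of cluster $j$, drop the phase factor and replace $P_1(x)$ by the probability that $\lfloor(\phi_0+x+\pi)/2\pi\rfloor\equiv j \pmod m$. This is a Lipschitz periodic function of mean $1/m$, and the same argument applies. ∎

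**(d) Strong coupling.** One explicit formula now covers both the generic arcs and the nearly exceptional ones.

**Theorem 4.** *Let $\tau=(2/K)\log(1/\varepsilon)$. For every $A_0>0$, uniformly in $A_0\le A\le2\pi$ with $\alpha\ne0$,*
$$r(A)-\Big|\sum_{l\in\mathbb Z}w_l\,\hat g(q_l\tau)\Big|\to0\qquad(K\to\infty). \tag{27}$$

For fixed $A$ we have $\tau\to0$, so $r(A)\to r_0(A)$. The collapse found in (c) takes place when $\log(1/\varepsilon)$ is of order $K$. Its window is thus exponentially narrow at strong coupling.

*Proof.* Fix $\lambda<1/2$. Choose $\Lambda$ large and $\eta\le1/10$ small so that
$$\tfrac12(1-2\eta^2)\int_0^\Lambda e^{-\lambda s}ds>1 .$$
Put $L=\Lambda/K$. For large $K$ we have $\hat g(2L)\ge1-\eta^2$. Then Eq. (17) holds, and $c_0\ge c_1K$ with $c_1>0$ independent of $K$ and $A$.

For $t\le T$ and $y=-i\omega$, the quantities in Eq. (14) satisfy $|\xi|\le\eta/2$ and $|B-e^{i\omega t}|\le\eta^2$. Therefore $|D(t)-\varepsilon\hat g(t)|\le\eta\varepsilon$, and $h\ge K\varepsilon/2$ on $[0,\min(T,L)]$. By Eq. (26) and the choice of $\Lambda$, the bound
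$$h(t)\ge\tfrac12K\varepsilon\,e^{\lambda(Kt-\Lambda)}$$
propagates from this interval to all of $[0,T]$. Integrating it and using Eq. (25), we find
$$\frac{\tau}{1+\eta^2}-\frac CK\le T\le\frac\tau{2\lambda}+\frac CK . \tag{28}$$

We also have $h_*\ge c_1K$, and Eq. (19) gives $|\beta(T,\omega)|\le\arcsin(|\omega|/c_1K)$ for $|\omega|<c_1K$. Equations (6), (21) and (25) then yield, uniformly in $A$,
$$Z_1(\infty)=\int g(\omega)P_1(\omega T)\,d\omega+O(\eta)+o(1)=e^{i\pi n/m}\sum_lw_l\hat g(q_lT)+O(\eta)+o(1).$$
The series has a summable majorant independent of $A$. The function $\hat g$ is uniformly continuous and vanishes at infinity. By Eq. (28), we may therefore replace $T$ by $\tau$ with an error that vanishes as $K\to\infty$, $\eta\to0$ and $\lambda\to1/2$. ∎

**(e) The lengths $A=2\pi n/m$ with $N$ finite.** Sampling fluctuations now start the synchronization, and the outcome is random. We no longer assume Eq. (3), or even that $g$ is symmetric.

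**Theorem 5.** *Let $g$ be any density of finite variance and let $1\le n\le m$. Draw all $\omega_j$ from $g$ and all $\theta_j(0)$ uniformly from $(0,2\pi n/m)$, independently. Let $K=K_N\to\infty$ at any rate, and put $\tau_N=(\log N)/K$. There are random angles $\Psi_N$, uniform on the circle, such that*
$$\sup_{t\ge2\tau_N}\left|\,|Z_1(t)|-\frac{\sin(\pi/m)\sin(\pi n/m)}{\pi^2n}\Big|\sum_{l\in\mathbb Z}\frac{\hat g(q_l\tau_N)}{q_l^2}\,e^{il\Psi_N}\Big|\,\right|\to0 \tag{29}$$
*in probability as $N\to\infty$.*

*Proof.* Use the time $s=Kt$, and write $Z=Z_m$ and $\varepsilon=|Z(0)|$. Define
$$\chi_j(s)=\phi_j(0)+\frac{\omega_js}K,\qquad\delta=\frac1{NK}\sum_j|\omega_j|,\qquad Y(s)=\frac1{NK}\sum_j\omega_je^{i\chi_j(s)}.$$
The following statements hold in probability.

1. $K\delta\to\mathbb E|\omega|$ and $\log\varepsilon/\log N\to-1/2$. These follow from the law of large numbers and the central limit theorem.
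2. $\varepsilon^{-1}\int_0^\infty e^{-s/4}|Y|\,ds\to0$. Indeed $\mathbb E|Y(s)|^2=\mathbb E\omega^2/NK^2$, while $\sqrt N\varepsilon$ has a Rayleigh limit.
3. For each $q\in\mathbb Z/m$, the average $N^{-1}\sum_je^{iq\chi_j(s)}$ differs from its mean by $o(1)$, uniformly for $s\le2\log N$. This follows from Chebyshev's inequality at integer $s$, since the Lipschitz constants in $s$ tend to zero.

Every subsequence has a further subsequence along which these statements hold almost surely. It therefore suffices to treat deterministic data satisfying them.

*Growth.* Put $X(s)=\int_0^s|Z|$, and let $T$ be the time at which $X$ reaches $\eta\le1/20$. We have $|\phi_j-\chi_j|\le X$ and
$$Z'=\tfrac12(Z-Z_{2m}\bar Z)+\frac i{NK}\sum_j\omega_je^{i\phi_j}.$$
For $s\le\min(T,2\log N)$ and large $N$, statement 3 gives
$$|Z'-Z/2|\le2\eta|Z|+\delta X+|Y| .$$
Apply Gronwall's inequality to $|Z|-\eta X$ and to $|Z|+\eta X$, using $\delta\to0$ and statement 2. This yields
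$$|Z|-\eta X\ge\tfrac12\varepsilon\,e^{(1/2-3\eta)s},\qquad|Z|+\eta X\le2\varepsilon\,e^{(1/2+3\eta)s}.$$
Hence $T<\frac32\log N$ and $T/\log N=1+O(\eta)+o(1)$. Also $X'\ge\eta X$, so
$$X(T-S)\le\eta e^{-\eta S}. \tag{30}$$
By Eq. (30), the times $T$ for two fixed values of $\eta$ differ by $O(1)$. Thus $T/\log N\to1$. From now on take $\eta=1/20$.

*Capture.* The functions $Z(T+\cdot)$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly to some $U$, and Eq. (30) gives $\int_{-\infty}^0|U|=\eta$. Let $\Phi_s(\chi)$ solve $\phi'=\mathrm{Im}(Ue^{-i\phi})$ with limit $\chi$ at $s=-\infty$.

All but a vanishing fraction of the oscillators have $|\omega_j|\le\sqrt K$. For these, Eq. (30) and Gronwall's inequality give $\phi_j(T+s)-\Phi_s(\chi_j(T))\to0$, uniformly in $j$, for each $s$.

By statement 3, the $\chi_j(T)$ become equidistributed modulo $2\pi$. Since $\Phi_s$ acts on the circle as a Möbius automorphism of the disk, $U(s)$ is the image of $0$ under this map. Therefore $U'=\frac12U(1-|U|^2)$. So $U$ has a constant argument $\psi$, and $|U|\to1$. Except when $\chi-\psi\in\pi+2\pi\mathbb Z$, it follows that
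$$\Phi_s(\chi)\to\psi+2\pi J(\chi)\quad(s\to\infty),\qquad J(\chi)=\lfloor(\chi-\psi+\pi)/2\pi\rfloor .$$

Put $J_j=J(\chi_j(T))$ and fix a small $\gamma>0$. For some fixed $S$ and all large $N$, a group of at least $(1-\gamma)N$ oscillators satisfies $|\omega_j|\le\gamma K$ and $|\phi_j(T+S)-\psi-2\pi J_j|\le\gamma$.

*Trapping.* We use a diameter estimate of the kind used in Ref. [16]. Let $\Delta$ be the diameter of the numbers $\phi_j-2\pi J_j$ over this group. The frequencies and the oscillators outside the group each contribute at most $2\gamma$ to $\Delta'$. Also $\sin x+\sin(\Delta-x)\ge\sin\Delta$ for $0\le x\le\Delta\le\pi$. Hence
$$\Delta'\le4\gamma-(1-\gamma)\sin\Delta ,$$
and $\Delta\le6\gamma$ for all later times. In particular, for all $s\ge2\log N$,
$$|Z_1|=\Big|\frac1N\sum_je^{2\pi iJ_j/m}\Big|+O(\gamma).$$

The law of $\chi_j(s)$ modulo $2\pi m$ has a density bounded uniformly in $s$. By statement 3, the last average therefore differs by $o(1)$ from $\int g(\omega)P_1(\omega T/K-\psi)\,d\omega$. For $\alpha=0$, Eq. (21) gives
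$$w_l=(-1)^l\,\frac{\sin(\pi/m)\sin(\pi n/m)}{\pi^2nq_l^2}.$$
Since $T/K=\tau_N(1+o(1))$, we obtain Eq. (29) with $\Psi_N=\pi-\arg Z(T)$.

This angle is uniform, because the initial law of the $\phi_j$ modulo $2\pi$ is rotation invariant. On the rotation-invariant event where it is undefined, which has vanishing probability, set $\Psi_N=\phi_1(0)$. ∎

For example, take $m=2$ and $A=\pi$, the sensitive case shown in Ref. [10]. If $K\gg\log N$, one boundary cuts the initial arc at a uniformly random point, so the late-time order parameter is asymptotically uniform on $(0,1)$. If $1\ll K\ll\log N$, it tends to zero.

These laws have a simple physical reading. The mean field sees only the phases folded modulo $2\pi/m$. When the folded phases are nearly uniform, the field starts at size $\varepsilon$ and needs a time of order $\log(1/\varepsilon)$ to grow. During this time the oscillators rotate freely, and afterwards each locked oscillator falls into the nearest well. The function $b(\omega)$ measures the free rotation, and the factors $\hat g(q_l\tau)$ measure the resulting dephasing. Near threshold the locked frequencies are small and the field decays only slowly, so $b$ is negligible. This is why the same function $r_0(A)$ appears at both ends of the coupling range.

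**Conclusion and discussion:** the transformation $\phi=m\theta$ explains why clusters exist, and the boundary $b(\omega)$ determines how they are filled. For Gaussian frequencies and their scale mixtures, we have proved that every non-exceptional arc converges to a cluster state at every $K>K_c$. Equation (22) gives its order parameter in terms of $b$, and Theorems 2–4 evaluate it explicitly in three limits. Theorem 5 turns the sensitivity at the exceptional lengths into a probability law, with a crossover at $K\sim\log N$.

At intermediate couplings, $b$ is defined by a differential equation and we have no closed form for it. We have not treated finite $N$ at fixed $K$ for infinite times. Mixed harmonics [17] and first harmonic forcing destroy the Riccati form (7), so they require other methods.
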